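# The worst-case level of the Simes test for independent compound p-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compound p-values need only be valid on average over the null hypotheses. For independent compound p-values under the global null, the worst-case false discovery rate of the Benjamini–Hochberg procedure is known to lie between $\alpha+\alpha^2/4$ and $\alpha+2\alpha^2$. We close this second-order gap and also determine the next term: the worst case is $\alpha+\alpha^2/2-\alpha^3/6+O(\alpha^4)$, with an explicit remainder. At every level, it is at most $\alpha+\alpha^2/\{2(1-\alpha)\}$. The proof bounds the rejection indicator by the length of a queue, for which Poisson arrivals are least favorable. We also determine the second-order term in the worst-case boundary false discovery rate of the support line procedure, for individually valid p-values whose null densities are bounded by one on average.

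## 1 Introduction

Given p-values $P_1,\dots,P_m$ with order statistics $P_{(1)}\le\dots\le P_{(m)}$, the Simes test at level $\alpha\in(0,1)$ rejects on the event

$$
\mathcal E:=\{P_{(k)}\le k\alpha/m\ \text{ for some }k\le m\}. \tag{1}
$$

For independent uniform p-values, $\mathrm P(\mathcal E)=\alpha$ (Daniels, 1945; Simes, 1986). The procedure of Benjamini and Hochberg (1995) makes a discovery exactly on $\mathcal E$, as does the support line procedure of Soloff et al. (2024). Under the global null, $\mathrm P(\mathcal E)$ is therefore the false discovery rate of both.

Large-scale studies often calibrate each statistic against a null distribution pooled over all units. The resulting p-values need not be individually valid, but they satisfy a weaker condition (Armstrong, 2022; Ignatiadis et al., 2024), which we state under the global null.

**Assumption 1.1** (Independent compound p-values). The variables $P_1,\dots,P_m$ are independent, and $m^{-1}\sum_i \mathrm P(P_i\le t)\le t$ for all $t\in[0,1]$.

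Write $S_m(\alpha)$ for the supremum of $\mathrm P(\mathcal E)$ under Assumption 1.1, and let $S(\alpha):=\sup_m S_m(\alpha)$. Barber and Samworth (2026) showed that, for $\alpha\le 2/3$,

$$
\alpha+\alpha^2/4\ \le\ S(\alpha)\ \le\ \alpha+2\alpha^2. \tag{2}
$$

Zhu et al. (2026) obtained the same two bounds for *density-compound* p-values, whose null densities sum to at most $m$. The price of validity on average was thus known only up to a factor of eight. We determine it in the following steps.

- Section 2 expresses $\mathcal E$ as the event that a queue is non-empty, and proves a comparison with Poisson arrivals.
- Section 3 gives upper and lower bounds at every level. Both equal $\alpha+\alpha^2/2+O(\alpha^3)$, so neither constant in (2) is sharp.
- Section 4 finds the third-order term and proves that $S(\alpha)<\alpha+\alpha^2/2$ for $\alpha\le0.1$. It also shows that the second-order constant for $m$ tests is $(m-1)/(2m)$.
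- Section 5 allows non-null hypotheses. For individually valid density-compound p-values, Zhu et al. (2026) placed the second-order constant in the worst-case boundary false discovery rate between $1/16$ and $1$. We show that it is $1$.

Our lower-bound examples are all density-compound, so the results on $S_m$ and $S$ hold for that smaller class too. At $\alpha=0.05$, the bounds (2) give the interval $[0.050625,\,0.055]$. Ours give $[0.05122,\,0.05124]$.

## 2 The Simes test as a queue

### 2.1 Bins and counts

Put $u:=\alpha/m$. Assign each p-value to the bin

$$
L_i:=\min\{k\in\{1,\dots,m\}:P_i\le ku\},
$$

with $L_i=\infty$ if $P_i>\alpha$. Let $n_k:=\#\{i:L_i=k\}$ and $n:=(n_1,\dots,n_m)$. Then $\mathcal E=\{Q(n)\ge1\}$, where

$$
Q(n):=\max_{1\le k\le m}\,(n_1+\dots+n_k-k+1). \tag{3}
$$

The quantity $Q(n)$ is a nonnegative integer. It is the final length of a queue that receives the batches $n_m,\dots,n_1$ in that order and serves one waiting customer between consecutive batches.

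We first reduce to the case in which all bins have the same mean count.

**Lemma 2.1.** *In proving an upper bound on $\mathrm P(\mathcal E)$, we may assume that $L_1,\dots,L_m$ are independent and satisfy*

$$
\sum_{i=1}^m\mathrm P(L_i=k)=\alpha,\qquad k=1,\dots,m. \tag{4}
$$

*Proof.* Let $F_i(k):=\mathrm P(L_i\le k)$, so that $\sum_iF_i(k)\le k\alpha$. Choose $G_i(m)\in[F_i(m),1]$ with sum $m\alpha$. For $k=m-1,\dots,1$, choose $G_i(k)\in[F_i(k),G_i(k+1)]$ with sum $k\alpha$. This is possible because the upper endpoints sum to $(k+1)\alpha$.

Each $G_i$ is a distribution function on $\{1,\dots,m,\infty\}$, and $G_i\ge F_i$. Quantile coupling gives independent variables $L_i'\le L_i$ with these distribution functions. They satisfy (4), and moving points to earlier bins cannot decrease $Q$. ∎

Let $e_k$ denote the $k$th unit vector, set $e_\infty:=0$, and write $\Delta_k\Psi(n):=\Psi(n+e_k)-\Psi(n)$. The advantage of $Q$ over the indicator of $\mathcal E$ is that its increments increase.

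**Lemma 2.2.** *For every $a\le m$, the function $\Delta_aQ$ is nondecreasing in each coordinate of $n$.*

*Proof.* Fix $a,b\le m$ and put $c_k:=n_1+\dots+n_k-k+1$. Let $k$ and $l$ attain the maximum in (3) at $n+e_a$ and $n+e_b$, respectively. Then

$$
\begin{aligned}
Q(n+e_a)+Q(n+e_b)&=c_k+c_l+1\{a\le k\}+1\{b\le l\}\\
&\le c_{k\wedge l}+c_{k\vee l}+1\{a\le k\vee l\}+1\{b\le k\vee l\}\\
&\le Q(n)+Q(n+e_a+e_b). \qquad ∎
\end{aligned}
$$

### 2.2 Replacing counts by Poisson variables

The next proposition is a form of the classical comparison between sums of indicators and Poisson variables in the directionally convex order; see Müller and Stoyan (2002) for this order. We need a version that leaves the first few bins untouched.

**Proposition 2.3.** *Assume (4), and let $0\le r\le m$. Suppose that $\Psi$ has at most linear growth and that $\Delta_k\Psi$ is nondecreasing in each coordinate for every $k>r$. Then*

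$$
\mathrm E\,\Psi(n)\le \mathrm E\,\Psi(n_1,\dots,n_r,Z_{r+1},\dots,Z_m),
$$

*where the $Z_k$ are independent $\mathrm{Poisson}(\alpha)$ variables, independent of $n$.*

*Proof.* We have $n=\sum_ie_{L_i}$. Fix $i$, and let $f_k:=\mathrm P(L_i=k)$ and $V:=e_{L_i}1\{L_i\le r\}$. Let $\nu$ be independent of all other variables, with independent $\mathrm{Poisson}(f_k)$ coordinates for $k>r$ and zero coordinates for $k\le r$.

For any fixed count vector $x$, adding the points of $\nu$ one at a time gives

$$
\Psi(x+V+\nu)\ge\Psi(x+V)+\sum_{k>r}\nu_k\,\Delta_k\Psi(x).
$$

Taking expectations,

$$
\mathrm E\,\Psi(x+V+\nu)\ge\Psi(x)+\sum_{k=1}^mf_k\,\Delta_k\Psi(x)=\mathrm E\,\Psi(x+e_{L_i}).
$$

By conditioning on the other summands, we see that replacing $e_{L_i}$ with $V+\nu$ does not decrease the expectation. Make this replacement for each $i$ in turn. The first $r$ counts are unchanged, and by (4) the others become independent $\mathrm{Poisson}(\alpha)$ variables. ∎

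### 2.3 The Poisson queue

For independent $\mathrm{Poisson}(\alpha)$ variables $Z_1,Z_2,\dots$, define

$$
W:=\sup_{j\ge0}\,(Z_1+\dots+Z_j-j).
$$

The following formulas are classical (Takács, 1967), the first being a case of the Pollaczek–Khinchine formula. We include their short derivation.

**Lemma 2.4.** *For $0<\alpha<1$,*

$$
w:=\mathrm EW=\frac{\alpha^2}{2(1-\alpha)},\qquad
\rho:=\mathrm P(W\ge1)=1-(1-\alpha)e^{\alpha}. \tag{5}
$$

*Proof.* For small $\theta>0$ we have $\mathrm Ee^{\theta(Z_1-1)}<1$. Summing a geometric series gives $\mathrm Ee^{\theta W}<\infty$, so all moments of $W$ are finite.

Let $Y:=W+Z$, where $Z\sim\mathrm{Poisson}(\alpha)$ is independent of $W$. Separating the first step of the walk shows that $W$ has the law of $(Y-1)_+=Y-1\{Y\ge1\}$. Equating means gives $\mathrm P(Y\ge1)=\alpha$. Hence $\mathrm P(W=0)e^{-\alpha}=1-\alpha$, which is the formula for $\rho$.

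Moreover, $W(W+1)$ has the law of $Y(Y-1)$. Thus $\mathrm EW^2+w=\mathrm EW^2+(2\alpha-1)w+\alpha^2$, which is the formula for $w$. ∎

## 3 Bounds at every level

**Theorem 3.1.** *For every $\alpha\in(0,1)$,*

$$
1-(1-\alpha)^2e^{\alpha}\ \le\ S(\alpha)\ \le\ \alpha+\frac{\alpha^2}{2(1-\alpha)}. \tag{6}
$$

*The lower bound holds even among p-values whose average distribution is exactly uniform.*

*Proof.* By Lemmas 2.1 and 2.2, and Proposition 2.3 with $r=0$,

$$
\mathrm P(\mathcal E)\le\mathrm EQ(n)\le
\mathrm E\Big[Z_1+\max_{0\le j<m}(Z_2+\dots+Z_{j+1}-j)\Big]\le\alpha+w.
$$

For the lower bound, take $m\ge2$ and independent p-values as follows. With probability $1-\alpha$, each $P_i$ is uniform on $(\alpha,1]$. With the remaining probability $\alpha$, it is uniform on $(0,u]$ if $i=1$, and uniform on $(u,\alpha]$ if $i\ge2$. On each of the three intervals, the densities sum to $m$.

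Here $n_1\sim\mathrm{Bernoulli}(\alpha)$ is independent of the other counts. Each of $P_2,\dots,P_m$ falls in any given bin $k\ge2$ with probability $\alpha/(m-1)$. For fixed $J$, the counts $n_2,\dots,n_{J+1}$ therefore converge to independent $\mathrm{Poisson}(\alpha)$ variables as $m\to\infty$, and

$$
\limsup_{m\to\infty}\mathrm P(\mathcal E^c)\le
(1-\alpha)\,\mathrm P\Big\{\max_{0\le j\le J}(Z_1+\dots+Z_j-j)=0\Big\}.
$$

As $J\to\infty$, the right side decreases to $(1-\alpha)(1-\rho)=(1-\alpha)^2e^\alpha$. ∎

The upper bound improves on (2) whenever the latter is nontrivial. It also gives a simple calibration: the Simes test run at level $1+q-\sqrt{1+q^2}$ has size at most $q$. For $q=0.05$, one may use the level $0.04875$.

The theorem can be read as an extension of Daniels' identity to heterogeneous samples.

**Corollary 3.2.** *Let $X_1,\dots,X_m$ be independent, with continuous distribution functions whose average is $\bar F$. Let $\hat F$ be their empirical distribution function. For every $\lambda>1$,*

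$$
\mathrm P\Big\{\sup_{x:\,\bar F(x)>0}\frac{\hat F(x)}{\bar F(x)}\ge\lambda\Big\}\le\frac1\lambda+\frac1{2\lambda(\lambda-1)}.
$$

*The constant $1/2$ in the second term cannot be reduced.*

*Proof.* The variables $P_i=\bar F(X_i)$ satisfy Assumption 1.1, and the supremum equals $\max_kk/(mP_{(k)})$ almost surely. Apply (6) with $\alpha=1/\lambda$. Sharpness follows from the lower bound in (6) as $\lambda\to\infty$. ∎

## 4 The third-order term

The bound $\mathrm P(\mathcal E)\le\mathrm EQ$ counts an outcome more than once when $Q\ge2$. We can remove the part of this overcount that comes from the first two bins, because Proposition 2.3 with $r=2$ imposes no condition on functions of those bins alone.

**Proposition 4.1.** *Under (4), for $m\ge2$,*

$$
\mathrm P(\mathcal E)\le\mathrm P(n_1\ge1\text{ or }n_2\ge2)+w-\rho\,\mathrm P(n_2=0). \tag{7}
$$

*Proof.* Let $Q_2:=n_1+(n_2-1)_+$, so that $Q_2\le Q$, and put

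$$
\Psi:=1\{Q_2\ge1\}+Q-Q_2.
$$

Then $\Psi\ge1\{Q\ge1\}$, and $\Delta_k\Psi=\Delta_kQ$ for $k\ge3$. By Proposition 2.3, we may replace $n_3,\dots,n_m$ with independent Poisson variables. After this replacement,

$$
Q=n_1+\Big(n_2-1+\max_{0\le j\le m-2}(Z_3+\dots+Z_{j+2}-j)\Big)_+
\le n_1+(n_2-1+W)_+,
$$

for a copy of $W$ independent of $(n_1,n_2)$. Considering $n_2=0$ and $n_2\ge1$ separately gives

$$
Q-Q_2\le W-1\{W\ge1,\ n_2=0\}.
$$

Taking expectations proves (7). ∎

A first consequence is the sharp second-order constant for each number of tests.

**Corollary 4.2.** *For $m\ge2$ and $\alpha\le1/2$,*

$$
\Big|S_m(\alpha)-\alpha-\frac{m-1}{2m}\,\alpha^2\Big|\le2\alpha^3.
$$

*Proof.* Assume (4), and let $b_i:=\mathrm P(L_i=2)$. Then $\mathrm P(n_1\ge1)\le\alpha$, $\mathrm P(n_2=0)\ge1-\alpha$, and

$$
\mathrm P(n_2\ge2)\le\sum_{i<j}b_ib_j\le\frac{m-1}{2m}\,\alpha^2.
$$

Since $\rho=\sum_{k\ge2}(k-1)\alpha^k/k!\ge\alpha^2/2$, we have $w-(1-\alpha)\rho\le\alpha^3/(1-\alpha)\le2\alpha^3$. The upper bound follows from (7).

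For the lower bound, give $P_1$ mass $\alpha$ on $(0,u]$, give every $P_i$ mass $u$ on $(u,2u]$, and put all remaining mass on $(2u,1]$. Spread each mass uniformly, so that the average density is one. The event $n_1\ge1$ has probability $\alpha$. For each pair of indices, the event that this pair lies in bin 2 and all other p-values exceed $2u$ has probability at least $u^2(1-2\alpha)$. These events are disjoint and all imply rejection. Hence $\mathrm P(\mathcal E)\ge\alpha+\binom m2u^2(1-2\alpha)$. ∎

Thus the constant $1/4$ in (2) is the correct one only for two tests. A closer analysis of (7) gives our most precise result.

**Theorem 4.3.** *For $0<\alpha\le0.1$,*

$$
-0.22\,\alpha^4\ \le\ S(\alpha)-\Big(\alpha+\frac{\alpha^2}2-\frac{\alpha^3}6\Big)\ \le\ 1.54\,\alpha^4.
$$

*In particular, $S(\alpha)<\alpha+\alpha^2/2$ on this range, and the constant $1/2$ is best possible.*

The proof is in the Appendix. It reduces the right side of (7) to a function of one real variable.

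## 5 Boundary discoveries with non-null hypotheses

The support line procedure rejects the p-values at or below $\hat\tau$, the largest minimizer over $\{0,P_1,\dots,P_m\}$ of

$$
H(z):=z/u-\#\{i:P_i\le z\}.
$$

Its boundary false discovery rate (bFDR) is the probability that it makes a discovery and that the largest rejected p-value is null.

Let $B(\alpha)$ be the supremum of the bFDR over all $m$ and all independent p-values satisfying two conditions. Each null p-value has $\mathrm P(P_i\le z)\le z$ for all $z$, and the null densities sum to at most $m$. Zhu et al. (2026) proved that

$$
\alpha+\frac{\alpha^2}{16}(1-3\alpha)\ \le\ B(\alpha)\ \le\ \frac{\alpha}{1-\alpha}. \tag{8}
$$

In this case it is the upper bound that has the correct second-order term.

**Theorem 5.1.** *As $\alpha\to0$, $B(\alpha)=\alpha+\alpha^2+o(\alpha^2)$.*

*Proof.* By (8), it suffices to prove the lower bound. Let $\alpha\le1/2$, fix an integer $r\ge2$, and let $m\ge8r$ be a multiple of $r$. Define

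$$
s:=\alpha/r,\qquad t:=(m-2r+1)u,
$$

$$
I_1:=(s,s+u),\qquad I_2:=(s+ru,t),\qquad I_3:=(t,t+u).
$$

These are disjoint subintervals of $(0,\alpha]$, and $I_2$ has length

$$
y=\alpha\Big(1-\frac1r-\frac{3r-1}m\Big)>0.
$$

Place $m/r$ non-null p-values at $s$ and $m-2r-m/r$ at $t$. The $2r$ null p-values are independent and form two groups of size $r$. Each member of the first group has mass $\alpha/r$ on $I_1$ and mass $y$ on $I_2$. Each member of the second group has mass $\alpha/r$ on $I_3$. All remaining null mass lies on $(\alpha,1)$, and every mass is spread uniformly.

Each null distribution function vanishes up to $s$, is at most $\alpha/r+(z-s)=z$ on $[s,\alpha]$, and is linear on $[\alpha,1]$. The null p-values are therefore individually valid. Their densities sum to $m$ on $I_1$ and $I_3$, to $r$ on $I_2$, and to at most $4r$ on $(\alpha,1)$. So both conditions hold.

Let $N_j$ be the number of null p-values in $I_j$. We have $H(0)=H(s)=0$ and $H(t)=1-N_1-N_2$. The boundary discovery is null as soon as some null p-value $z$ has $H(z)<\min\{0,H(t)\}$. This happens on each of three disjoint events.

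1. If $N_1\ge1$ and $N_2=0$, the largest null p-value in $I_1$ has $H(z)<1-N_1=H(t)\le0$.
2. If $N_2\ge1$ and $N_3\ge1$, the largest null p-value in $I_3$ has $H(z)<H(t)+1-N_3\le H(t)\le0$.
3. If $N_1=N_2=0$ and $N_3\ge2$, the largest null p-value in $I_3$ has $H(z)<2-N_3\le0<H(t)$.

For fixed $r$ and $m$, the first event has probability

$$
(1-y)^r-(1-y-\alpha/r)^r=\alpha-(r-1)\alpha y-\frac{r-1}{2r}\,\alpha^2+O(\alpha^3).
$$

The count $N_3$ is independent of $(N_1,N_2)$. The other two events thus have probabilities $r\alpha y+O(\alpha^3)$ and $\frac{r-1}{2r}\alpha^2+O(\alpha^3)$. The three probabilities sum to $\alpha+\alpha y+O(\alpha^3)$, so

$$
\liminf_{\alpha\to0}\frac{B(\alpha)-\alpha}{\alpha^2}\ge1-\frac1r-\frac{3r-1}m.
$$

Let $m\to\infty$ and then $r\to\infty$. ∎

## 6 Discussion

**On the source of the inflation:** With many independent uniform p-values, two terms of size $\alpha^2/2$ cancel. Collisions in the first bin lower the rejection probability, and pairs in the second bin raise it. Under validity on average, a single p-value can supply all the mass of the first bin. This removes the collisions and keeps the pairs. Theorem 4.3 shows that no other arrangement does more through third order.

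**On related work:** Linear bounds for the empirical distribution function of a heterogeneous sample were studied by van Zuijlen (1978). The connection between ballot problems and queues is developed in Takács (1967), and the recursion in Lemma 2.4 is that of Lindley (1952). Lemma 2.2 is an instance of the supermodularity of deficiency in matching theory (Ore, 1955). The splitting step in the Appendix follows the method of Hoeffding (1956).

**On what remains open:** We have not found a closed form for $S(\alpha)$, and we have not proved $S(\alpha)\le\alpha+\alpha^2/2$ for $\alpha>0.1$. Nor do we address the worst-case false discovery rate of the Benjamini–Hochberg procedure with non-null hypotheses, for which Barber and Samworth (2026) place the inflation factor between $7/6$ and $1.93$.

## Appendix: Proof of Theorem 4.3

Throughout, $\alpha\le0.1$.

**Lower bound.** The left side of (6) equals

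$$
\alpha+\frac{\alpha^2}2-\frac{\alpha^3}6-\sum_{k\ge4}\frac{k^2-3k+1}{k!}\,\alpha^k.
$$

The coefficient in the sum is $5/24$ for $k=4$ and at most $11/120$ for $k\ge5$. The sum is therefore at most $\big(\tfrac5{24}+\tfrac{11}{120}\cdot\tfrac19\big)\alpha^4<0.22\,\alpha^4$.

**Reduction to a Bernoulli sum.** For the upper bound, the case $m=1$ is trivial, so take $m\ge2$ and assume (4). Define

$$
a_i:=\mathrm P(L_i=1),\qquad b_i:=\mathrm P(L_i=2),\qquad c_i:=\frac{b_i}{1-a_i}.
$$

Let $K$ be a sum of independent $\mathrm{Bernoulli}(c_i)$ variables. Its law is that of $n_2$ given $n_1=0$. Since $\prod_i(1-a_i)\ge1-\alpha$ and $b_i\le c_i$,

$$
\mathrm P(n_1=0,\ n_2\le1)\ge(1-\alpha)\mathrm P(K\le1),\qquad \mathrm P(n_2=0)\ge\mathrm P(K=0).
$$

Hence (7) gives

$$
\mathrm P(\mathcal E)\le1+w-\mathrm E\psi(K),\qquad
\psi(k):=(1-\alpha)1\{k\le1\}+\rho\,1\{k=0\}. \tag{9}
$$

Relabel so that $c_1=\max_ic_i$, and put $x:=(1-\alpha)c_1$. From $c_i=b_i+a_ic_i$ we obtain $\sum_ic_i\le\alpha+\alpha c_1$. Consequently,

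$$
0\le x\le\alpha,\qquad\sum_{i\ge2}c_i\le\alpha-x,\qquad\sum_ic_i\le\frac\alpha{1-\alpha}\le\frac19.
$$

**Splitting.** Replace a $\mathrm{Bernoulli}(p)$ summand of $K$ by two independent $\mathrm{Bernoulli}(p/2)$ summands. Its generating function changes by $p^2(z-1)^2/4$. If $K'$ is the sum of the other summands, then $\mathrm E\psi(K)$ changes by

$$
\frac{p^2}4\,\mathrm E\{\psi(K'+2)-2\psi(K'+1)+\psi(K')\}
=\frac{p^2}4\big\{(1-\alpha)\mathrm P(K'=1)-(1-\alpha-\rho)\mathrm P(K'=0)\big\}.
$$

The success probabilities $p_j$ in $K'$ sum to at most $1/9$, so

$$
\frac{\mathrm P(K'=1)}{\mathrm P(K'=0)}=\sum_j\frac{p_j}{1-p_j}\le\frac18.
$$

As $\rho\le w<0.006$, the change is nonpositive.

Splitting preserves the total mean, so we may repeat it. Repeatedly halving every summand except the first gives, in the limit, a Poisson variable with mean at most $\alpha-x$. Since $\psi$ is nonincreasing, $\mathrm E\psi(K)$ is at least the value obtained for the sum of independent $\mathrm{Bernoulli}(c_1)$ and $\mathrm{Poisson}(\alpha-x)$ variables. With $\kappa:=\rho/(1-\alpha)$, this value is

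$$
\begin{aligned}
g(x)&:=e^{x-\alpha}\big[(1-\alpha)\{1+(1-c_1)(\alpha-x)\}+\rho(1-c_1)\big]\\
&\phantom{:}=e^{x-\alpha}\big\{1-\alpha^2+\rho-(1+\kappa)x+x^2\big\}.
\end{aligned}
$$

**Minimization over $x$.** Put $\beta:=\alpha^2+\alpha\kappa$. Using $\kappa-\rho=\alpha\kappa$, we find on $[0,\alpha]$ that

$$
g'(x)=e^{x-\alpha}\{x^2+(1-\kappa)x-\beta\}\ge-\{\beta-(1-\kappa)x\}_+.
$$

Integrating and substituting in (9),

$$
\mathrm P(\mathcal E)\le1-g(0)+w+\frac{\beta^2}{2(1-\kappa)}. \tag{10}
$$

We bound the terms in turn. By (5),

$$
1-g(0)=2-\alpha-(2-\alpha^2)e^{-\alpha}
=\alpha+\sum_{k\ge3}(-1)^k\,\frac{k(k-1)-2}{k!}\,\alpha^k
\le\alpha-\frac23\alpha^3+\frac5{12}\alpha^4,
$$

because the terms of the series alternate and decrease in magnitude. Next,

$$
w=\frac{\alpha^2}2+\frac{\alpha^3}2+\frac{\alpha^4}{2(1-\alpha)}
\le\frac{\alpha^2}2+\frac{\alpha^3}2+\frac59\alpha^4.
$$

Finally, $\kappa=(1-\alpha)^{-1}-e^\alpha=\sum_{k\ge2}(1-1/k!)\alpha^k$, so $\kappa/\alpha$ is increasing. Its value at $\alpha=0.1$ is less than $0.06$, and therefore

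$$
\frac{\beta^2}{2(1-\kappa)}\le\frac{1.06^2}{2\cdot0.994}\,\alpha^4<0.566\,\alpha^4.
$$

Since $5/12+5/9+0.566<1.54$, inequality (10) gives the stated upper bound. The inequality $S(\alpha)<\alpha+\alpha^2/2$ follows because $1.54\,\alpha<1/6$, and the lower bound shows that $1/2$ cannot be reduced. ∎
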